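\documentclass[a4paper,12pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Recurrence and transience of repelling random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $m\ge2$ random walks on $\Z$, each of which is discouraged, with strength $\beta$, from moving in the direction taken so far by the others. For two walks, Prado, Coletti and Rosales proved recurrence for $\beta\le1$ and transience for $\beta>2$, and left the range $1<\beta\le2$ open. We show that in this range the walks are transient with zero speed, and find their exact rate of escape. More generally, we decide between recurrence and transience for all $m$ and $\beta$. If $m$ is odd, the answer is not monotone in $\beta$: strong repulsion makes exactly one walk recurrent again.
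\end{abstract}

\section{The model and results}

Fix an integer $m\ge2$ and a real number $\beta\ge0$. Let $S_n=(S_n^1,\dots,S_n^m)$, $n\ge0$, be the positions of $m$ nearest neighbour walks on $\Z$ started at the origin, and let $\F_n$ be their natural filtration. The first $n_0\ge1$ steps of each walk are prescribed arbitrarily. For $n\ge n_0$ the walks make their next steps independently given $\F_n$, and
\begin{equation}\label{model}
\begin{split}
\P\left(S^i_{n+1}=S^i_n+1\mid\F_n\right)&=1-\P\left(S^i_{n+1}=S^i_n-1\mid\F_n\right)\\
&=\Big(1+\exp\Big\{\frac{\beta}{n}\sum_{j\ne i}S_n^j\Big\}\Big)^{-1}.
\end{split}
\end{equation}
Walk $i$ is called {\it recurrent} if it visits every integer infinitely often, and {\it transient} if $|S_n^i|\to\infty$.

The model with two walks is due to Prado, Coletti and Rosales~\cite{PCR}. They proved that both walks are recurrent if $\beta\le1$, and that they diverge in opposite directions if $\beta>2$. The case $1<\beta\le2$ is stated there as open. The model with three walks appears in~\cite{RPP}, where the limiting speeds are studied: these vanish for $\beta<2$, whereas for $\beta>2$ two of the walks go to opposite infinities. Knowledge of the speed does not classify a walk whose speed is zero, and such walks are the subject of this paper.

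The process is a relative of urn models and of the elephant random walk. For such processes the size of the fluctuations changes when an eigenvalue of the mean step crosses $1/2$; see~\cite{Freedman} for Friedman's urn and~\cite{Zhang} for stochastic approximation. Above this threshold the rescaled fluctuation typically converges to a random limit, and transience depends on whether the limit can vanish. For the elephant random walk, whose mean step is linear, see~\cite{Qin}. A non-linear one-dimensional variant was recently treated in~\cite{Ngoc} by comparison with the linear walk. Our process is both multidimensional and non-linear, and at $\beta=2$ its equilibrium is degenerate.

Our results are the following two theorems. For $m=2$, parts (ii) and (iii) of the first one settle the problem from~\cite{PCR}.

\begin{theorem}\label{T1}
Let $m\ge2$ and $0\le\beta\le2$. Then the following holds with probability one.
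\begin{itemize}
\item[(i)] If $\beta\le1$, then all walks are recurrent.
\item[(ii)] If $1<\beta<2$, then $n^{-\beta/2}S_n$ converges to a random vector $L$ whose coordinates are non-zero, distinct, and add up to zero.
\item[(iii)] If $\beta=2$, then $n^{-1}\sqrt{\log n}\,S_n$ converges to a random vector $L$ whose coordinates are non-zero and add up to zero. If $m=2$, then $L=\pm\sqrt{3/2}\,(1,-1)$.
\end{itemize}
\end{theorem}

For $\beta>2$ let $r$ be the positive solution of $r=\tanh(\beta r/2)$, put $\kappa=\beta(1-r^2)/2$, and let $\lambda_+$ be the positive root of
\begin{equation}\label{quad}
\lambda^2+(m-2)\kappa\lambda-(m-1)\kappa\beta/2=0.
\end{equation}
We check in Section~\ref{appendix} that the equation
\begin{equation}\label{betam}
\beta(1-r^2)\big((m-1)\beta-m+2\big)=1
\end{equation}
has a unique solution $\beta_m>2$, and that $\lambda_+\le1/2$ if and only if $\beta\ge\beta_m$. For example, $\beta_3\approx5.4$.

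\begin{theorem}\label{T2}
Let $\beta>2$. Then $S_n/n$ converges a.s.\ to a random vector $X$. Let $\N$ be the event that $X$ has a zero coordinate. If $m$ is even, then $\P(\N)=0$. If $m$ is odd, then a.s.\ on $\N$ exactly one walk, called neutral, has zero speed, half of the others have speed $r$, and half have speed $-r$. Moreover, for odd $m$:
\begin{itemize}
\item[(i)] if $\beta<\beta_m$, then a.s.\ on $\N$ the neutral walk is transient, and its distance from the origin is $n^{\lambda_++o(1)}$;
\item[(ii)] if $\beta\ge\beta_m$, then a.s.\ on $\N$ the neutral walk is recurrent;
\item[(iii)] $\P(\N)=0$ if $\lambda_+>1$, $\P(\N)>0$ if $\lambda_+<1$, and $\P(\N)=1$ for all sufficiently large $\beta$.
\end{itemize}
\end{theorem}

\begin{corollary}
All $m$ walks are a.s.\ transient if and only if either $m$ is even and $\beta>1$, or $m$ is odd and $1<\beta<\beta_m$.
\end{corollary}

The proofs of transience rest on Lemma~\ref{escape}, which concerns an almost linear recursion whose leading eigenvalue exceeds $1/2$. It is proved in two steps. First, the second moment of the leading coordinate $u_n$ grows faster than $n$, as in~\cite{Freedman}, and this carries $u_n$ beyond the diffusive scale with probability bounded below. Then a Lyapunov function keeps the process in a cone around the leading direction. Its main term, $n/u_n^2$, is the one used in~\cite{MV} for walks on the half-line. When the eigenvalue exceeds one, the resulting growth is impossible for a walk with bounded steps. This way of ruling out an unstable equilibrium is used in~\cite{SV}; the classical result of this kind is in~\cite{Pemantle}.

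The position of a single walk does not satisfy a linear recursion, because the other walks contribute non-linear terms that can be much larger than the noise. We therefore use symmetrisation, and apply the lemma to the {\it difference of two copies} of the process with a common past. If an exceptional behaviour had positive probability, then both copies could exhibit it while their difference grows at the leading rate. This leads to a contradiction even at $\beta=2$, where the relevant rates differ by at most a power of $\log n$.

\section{Proofs}

Throughout, $c$ and $C$ are positive constants whose values may change from line to line. In almost sure statements, implied constants may be random. Functions of vectors, such as $y^3$ or $\tanh y$, are taken coordinatewise.

\subsection{Preliminaries}\label{prelim}

Put $\gamma=\beta/2$, $x_n=S_n/n$ and $\sigma(x)=x_1+\dots+x_m$. Let $\one$ be the vector of ones, $J=\one\one^{T}$, and let $P$ be the orthogonal projection onto $\{\sigma=0\}$. By~\eqref{model}, for $n\ge n_0$,
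\begin{equation}\label{rec}
S_{n+1}=S_n+H(x_n)+\xi_{n+1},\qquad H(x)=\tanh\big(\gamma(I-J)x\big).
\end{equation}
Here the $\xi_n$ are bounded martingale differences. Their conditional covariance matrices are diagonal, with diagonal entries at least $1-\tanh^2(\gamma(m-1))>0$. The Jacobian
\begin{equation}\label{jac}
H'(x)=\gamma\,{\rm diag}\big(1-H_i(x)^2\big)(I-J)
\end{equation}
is symmetric with respect to the inner product $\sum_iy_iz_i/(1-H_i(x)^2)$. We call $x$ an {\it equilibrium} if $H(x)=x$, and use this inner product when linearising at $x$. At $x=0$ it is the standard one.

Let $M_n=\sum_{n_0<k\le n}\xi_k$ and $\tilde x_n=x_n+\sum_{k>n}\xi_k/k$. By the Azuma--Hoeffding inequality and the Borel--Cantelli lemma, a.s.
\begin{equation}\label{noise}
M_n=o(n^\nu)\ \text{ for every }\nu>1/2,\qquad \tilde x_n-x_n=O(n^{-1/3}).
\end{equation}
Hence, with $F(x)=H(x)-x$,
\begin{equation}\label{sa}
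\tilde x_{n+1}-\tilde x_n=\frac{F(\tilde x_n)+O(n^{-1/3})}{n+1}.
\end{equation}

The next three lemmas are of a standard type, and are proved in Section~\ref{appendix}.

\begin{lemma}\label{linear}
Let $B_n\to B$, where $B$ is symmetric with largest eigenvalue $\mu$. Let $g_n>0$ satisfy $g_k/k^\nu\le Cg_n/n^\nu$ for $k\le n$, with some $\nu>\mu$. If
$$
z_{n+1}=z_n+\frac{B_nz_n+O(g_n)}{n}+\zeta_{n+1}\quad\text{and}\quad\sum_{k\le n}\zeta_k=O(g_n),
$$
then $z_n=O(g_n)$.
\end{lemma}

\begin{lemma}\label{loj}
Let $V$ be real analytic near a compact set $K\subset\R^d$, and let $G$ be a continuous vector field with $\nabla V\cdot G\le-c(|\nabla V|^2+|G|^2)$ on $K$. Let $h_n,\eps_n>0$ tend to zero, with $\sum h_n=\infty$ and $\eps_n^2-\eps_{n+1}^2\ge ch_n\eps_n^2$. If $y_n\in K$ and $y_{n+1}-y_n=h_n(G(y_n)+O(\eps_n))$, then $y_n$ converges to a zero of $G$.
\end{lemma}

\begin{lemma}\label{pz}
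Let $W$ be a finite sum of real martingale differences $d_k$. Suppose that $|d_k|\le C_0a_k$ and that $d_k$ has conditional variance at least $a_k^2/C_0$, where the $a_k$ are deterministic. Then $\P\big(W\ge c(\sum a_k^2)^{1/2}\big)\ge c$, where $c>0$ depends only on $C_0$.
\end{lemma}

We first identify the possible speeds; compare~\cite{PCR,RPP}.

\begin{lemma}\label{conv}
The sequence $x_n$ converges a.s.\ to an equilibrium $X$. If $\beta\le2$, then $X=0$.
\end{lemma}

\begin{proof}
By~\eqref{rec} and~\eqref{noise}, $\tilde x_n$ eventually stays in a compact subset of $(-1,1)^m$. The function
$$
V(x)=\sum_i\int_0^{x_i}\artanh t\,dt-\frac\gamma2\,x\cdot(I-J)x
$$
is analytic there. With $a=\artanh x$ and $b=\gamma(I-J)x$ we have $\nabla V=a-b$ and $F=\tanh b-\tanh a$. So Lemma~\ref{loj} applies to~\eqref{sa}. The equilibria are the solutions of
\begin{equation}\label{equil}
\artanh x_i-\gamma x_i=-\gamma\sigma(x),\qquad i=1,\dots,m.
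\end{equation}
For $\gamma\le1$ the left side is strictly increasing in $x_i$. Thus all $x_i$ are equal, and then they are zero.
\end{proof}

\begin{lemma}\label{recur}
Let $x$ be an equilibrium with $x_i=0$, and suppose that no eigenvalue of $B=H'(x)$ exceeds $1/2$. Then walk $i$ is recurrent a.s.\ on $\{X=x\}$.
\end{lemma}

\begin{proof}
Let $Y_n=S_n-nx$. On $\{X=x\}$ we have $H(x_n)-x=B_nY_n/n$ with $B_n\to B$, so $Y_n=O(n^{5/8})$ by Lemma~\ref{linear}. By Taylor's formula, on this event
$$
Y_{n+1}=(I+B/n)Y_n+\xi_{n+1}+O(n^{-3/4}).
$$
Fix a large $N$, and define $\hat Y_N=0$ and $\hat Y_{n+1}=(I+B/n)\hat Y_n+\xi_{n+1}$. Consider the projection of $Y_n-\hat Y_n$ onto the eigenspace of an eigenvalue $\mu$. If $\mu<1/2$, it is $o(\sqrt n)$ by Lemma~\ref{linear}. If $\mu=1/2$, it is $O(\sqrt n)$, because $\sum k^{-3/4}k^{-1/2}<\infty$.

Let $\ell_\mu$ be the $i$-th row of the spectral projection for $\mu$. Then
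$$
\hat Y^i_n=\sum_{k=N}^{n-1}a_{k,n}\cdot\xi_{k+1},\qquad a_{k,n}=\sum_\mu\ell_\mu\prod_{l=k+1}^{n-1}\Big(1+\frac\mu l\Big).
$$
The non-zero $\ell_\mu$ are linearly independent, so $|a_{k,n}|^2\asymp\sum_{\mu:\,\ell_\mu\ne0}(n/k)^{2\mu}$. Therefore $s_n^2=\sum_k|a_{k,n}|^2$ is at least $cn$ for large $n$, and at least $cn\log n$ if $1/2$ is an eigenvalue with $\ell_{1/2}\ne0$. In either case $S^i_n=\hat Y_n^i+o(s_n)$ on $\{X=x\}$.

By Lemma~\ref{pz} and Fatou's lemma, given $\F_N$, the inequality $\hat Y^i_n\ge cs_n$ holds infinitely often with probability at least $c$, where $c$ does not depend on $N$. Thus
$$
\P\big(X\ne x\text{ or }\limsup S_n^i=\infty\mid\F_N\big)\ge c
$$
for all large $N$. By L\'evy's zero--one law this event has probability one. The same argument applies to $-S^i_n$.
\end{proof}

\subsection{Escape along the leading direction}

Let $B$ be a symmetric operator on a Euclidean space, with largest eigenvalue $\lambda>1/2$, not necessarily simple. Let $e$ be a corresponding unit eigenvector. We write vectors as $y=ue+w$ with $w\perp e$. Consider an adapted process $Y_n=u_ne+w_n$, $n\ge N$, such that
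\begin{equation}\label{Yrec}
Y_{n+1}=Y_n+\frac{B_nY_n}{n}+\zeta_{n+1}.
\end{equation}
Here $B_n$ is $\F_n$-measurable, and the $\zeta_n$ are martingale differences with $|\zeta_n|\le C_0$ and $\E(\langle e,\zeta_{n+1}\rangle^2\mid\F_n)\ge1/C_0$. We say that $Y$ {\it escapes} if $u_n\ne0$ for all large $n$, $w_n=O(|u_n|)$, and
\begin{equation}\label{growth}
\log|u_n|-\sum_{k<n}\frac{\lambda_k}{k}\ \text{ converges},\qquad\text{where }\lambda_k=\frac{\langle e,B_kY_k\rangle}{u_k}.
\end{equation}
(Finitely many terms of the sum are ignored.) Given $A>1$, the {\it cone condition} at time $n$ is
\begin{equation}\label{cone}
\frac{\langle w,B_ny\rangle}{|w|^2}\le\frac{\langle e,B_ny\rangle}{u}+\frac1{\log^2n}\qquad\text{whenever }0<|u|\le|w|\le A|u|.
\end{equation}

\begin{lemma}\label{escape}
There exist $A>1$, $\eps>0$, $q>0$ and $N_0$, depending only on $B$ and $C_0$, with the following property. Let $N\ge N_0$ and $w_N=0$. Let $\tau$ be the first $n\ge N$ at which $\|B_n-B\|>\eps$ or~\eqref{cone} fails. Then
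$$
\P(\tau<\infty\text{ or }Y\text{ escapes}\mid\F_N)\ge q.
$$
\end{lemma}

The proof is deferred to Section~\ref{proofescape}. We use the lemma in two ways. First, for $i\ne j$ the difference $S_n^i-S_n^j$ satisfies~\eqref{Yrec} in dimension one, with $B_n$ equal to
$$
\lambda_n^{ij}=\gamma\int_0^1\Big[1-\tanh^2\Big(\gamma\big(tx_n^i+(1-t)x_n^j-\sigma(x_n)\big)\Big)\Big]dt.
$$
On $\{X_i=X_j\}$ this coefficient tends to $\gamma(1-X_i^2)$.

\begin{lemma}\label{pair}
A.s.\ on $\{X_i=X_j,\ \gamma(1-X_i^2)>1/2\}$, the sequence $\log|S_n^i-S_n^j|-\sum_{k<n}\lambda_k^{ij}/k$ converges. Consequently,
\begin{equation}\label{nopair}
\P\big(X_i=X_j,\ \gamma(1-X_i^2)>1\big)=0.
\end{equation}
\end{lemma}

\begin{proof}
In dimension one, $w_n=0$ and~\eqref{cone} is vacuous. Fix $\lambda>1/2$, take $\eps=\eps(\lambda)$ from Lemma~\ref{escape}, and fix $n_1$. Consider the event that $S^i-S^j$ escapes or $|\lambda_n^{ij}-\lambda|>\eps$ for some $n\ge n_1$. Its probability given $\F_N$ is at least $q$ for all large $N$, so it has probability one. Countably many intervals $(\lambda-\eps(\lambda),\lambda+\eps(\lambda))$ cover $(1/2,\infty)$, and the first claim follows. It gives~\eqref{nopair}, since $|S_n^i-S_n^j|\le2n$.
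\end{proof}

Second, the difference $Y_n=S_n-S'_n$ of two trajectories satisfies~\eqref{Yrec} with $\zeta_n=\xi_n-\xi_n'$ and
\begin{equation}\label{Bn}
B_n=\int_0^1H'\big(tx_n+(1-t)x_n'\big)\,dt.
\end{equation}

\begin{lemma}\label{copies}
Let $x$ be an equilibrium such that $B=H'(x)$ has largest eigenvalue $\lambda>1/2$, with unit eigenvector $e$. Let $\Gamma$ be a set of trajectories of positive probability on which $x_n\to x$ uniformly. Suppose that for every $A$ there is $n(A)$ such that~\eqref{cone} holds for all $n\ge n(A)$ and all pairs of trajectories in $\Gamma$. Then $\Gamma$ contains two trajectories whose difference escapes.
\end{lemma}

\begin{proof}
Take $A,\eps,q,N_0$ from Lemma~\ref{escape}. By L\'evy's zero--one law, for every large $N$ there is a history up to time $N$ given which $\Gamma$ has probability greater than $1-q/2$. Continue this history twice, independently. Then $Y_N=0$, and both trajectories lie in $\Gamma$ with probability greater than $1-q$. If $N$ is large enough, then $\tau=\infty$ on this event. By Lemma~\ref{escape}, with positive probability both trajectories lie in $\Gamma$ and $Y$ escapes.
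\end{proof}

When applying Lemma~\ref{copies}, we first remove a null set, so that all almost sure statements proved earlier hold everywhere on $\Gamma$. By Egorov's theorem we may also shrink $\Gamma$ to make any given almost sure convergence uniform.

\subsection{Proof of Theorem~\ref{T1}}

By Lemma~\ref{conv}, $x_n\to0$. The matrix $B=H'(0)=\gamma(I-J)$ has eigenvalue $\gamma$ on $\{\sigma=0\}$ and eigenvalue $-\gamma(m-1)$ on $\R\one$. Part (i) follows from Lemma~\ref{recur}.

\subsubsection{The case $1<\beta<2$}

Choose $\nu>\gamma$ with $3\nu-2<\gamma$. Lemma~\ref{linear} gives $S_n=O(n^\nu)$. Since $H(x)=Bx+O(|x|^3)$,
$$
S_{n+1}=(I+B/n)S_n+\xi_{n+1}+O(n^{3\nu-3}).
$$
Applying Lemma~\ref{linear} to the sum of the coordinates, we get $\sigma(S_n)=o(n^\gamma)$. Let $\pi_n=\prod_{k=1}^{n-1}(1+\gamma/k)\sim cn^\gamma$. Then
$$
\frac{PS_{n+1}}{\pi_{n+1}}-\frac{PS_n}{\pi_n}=\frac{P\xi_{n+1}}{\pi_{n+1}}+O(n^{3\nu-3-\gamma}).
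$$
The first terms on the right form an a.s.\ convergent series because $2\gamma>1$, and the error terms are summable. Hence $n^{-\gamma}S_n\to L$ with $\sigma(L)=0$.

It remains to show that $\P(\langle e,L\rangle=0)=0$ for each unit vector $e\perp\one$, since $L_i$ and $L_i-L_j$ are non-zero multiples of such inner products. Suppose the contrary, and fix $0<\delta<1-\gamma$. Choose $\Gamma\subset\{\langle e,L\rangle=0\}$ of positive probability on which $n^\delta x_n\to0$ uniformly. For pairs in $\Gamma$, formulas~\eqref{jac} and~\eqref{Bn} give $B_n=B+O(n^{-2\delta})$ uniformly. Since
$$
\frac{\langle w,By\rangle}{|w|^2}\le\gamma=\frac{\langle e,By\rangle}{u},
$$
condition~\eqref{cone} holds for $n\ge n(A)$. By Lemma~\ref{copies}, the difference of some pair in $\Gamma$ escapes. For this pair $\lambda_n=\gamma+O(n^{-2\delta})$, so $|u_n|\asymp n^\gamma$ by~\eqref{growth}. But $u_n=o(n^\gamma)$ by the choice of $\Gamma$. This contradiction proves (ii).

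\subsubsection{The case $\beta=2$: existence of the limit}

Now $\gamma=1$, and $H(x)=z-z^3/3+O(|x|^5)$, where $z=x-\sigma(x)\one$. For small $x$ it follows that
$$
x\cdot F(x)=-\sigma(x)^2-\frac13\sum_ix_i^4+O\big(|\sigma(x)||x|^3+|x|^6\big)\le-c|x|^4.
$$
Put $h_n=1/(n\log n)$ and $d_n=|\tilde x_n|^2\log n$. By~\eqref{sa}, for large $n$,
$$
|\tilde x_{n+1}|^2\le|\tilde x_n|^2-\frac cn|\tilde x_n|^4+O(n^{-4/3}),\qquad\text{so}\qquad d_{n+1}\le d_n+h_n(d_n-cd_n^2+1).
$$
Thus $d_n$ is bounded, that is, $x_n=O((\log n)^{-1/2})$. Next, $\sigma(H(x))=-(m-1)\sigma(x)+O(|x|^3)$. Lemma~\ref{linear}, applied to $\sigma(S_n)$ with $g_n=n(\log n)^{-3/2}$, yields
\begin{equation}\label{sigma}
\sigma(x_n)=O\big((\log n)^{-3/2}\big).
\end{equation}
Finally, $PF(x)=-P\big((Px)^3\big)/3+O(|\sigma(x)||x|^2+|x|^5)$. Therefore the bounded sequence $y_n=\sqrt{\log n}\,P\tilde x_n$ satisfies
\begin{equation}\label{yn}
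y_{n+1}-y_n=h_n\Big(G(y_n)+O\Big(\frac1{\log n}\Big)\Big),\qquad G(y)=\frac y2-\frac{P(y^3)}3.
\end{equation}
On $\{\sigma=0\}$ the field $-G$ is the gradient of $\sum_iy_i^4/12-|y|^2/4$. By Lemma~\ref{loj} with $\eps_n=1/\log n$, the sequence $y_n$ converges to a zero $L$ of $G$. By~\eqref{noise} and~\eqref{sigma},
\begin{equation}\label{xy}
\sqrt{\log n}\,x_n=y_n+O(1/\log n)\to L.
\end{equation}
The equation $G(L)=0$ says that $L_i^3-\frac32L_i$ does not depend on $i$.

Suppose that $L_i=L_j=0$ for some $i\ne j$. Then $\lambda^{ij}_n=1-o(1/\log n)$, and Lemma~\ref{pair} gives $|S_n^i-S_n^j|=n(\log n)^{o(1)}$, contrary to~\eqref{xy}. So a.s.\ $L$ has at most one zero coordinate. For $m=2$ the zeros of $G$ are $0$ and $\pm\sqrt{3/2}\,(1,-1)$, which finishes the proof in this case.

For general $m$, if $L_i=0$, then every other coordinate is $\pm\sqrt{3/2}$. As $\sigma(L)=0$, this is possible only for odd $m$. There are finitely many such vectors $L$, and it remains to exclude each of them.

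\subsubsection{The case $\beta=2$: no coordinate of the limit vanishes}

Let $m$ be odd. Fix a vector $L$ as above, with $L_i=0$, and suppose that it is the limit with positive probability. Choose $\Gamma$ of positive probability on which $\sqrt{\log n}\,x_n\to L$ uniformly. For a pair of trajectories in $\Gamma$ put
$$
t_n=\frac{3}{2\log n},\qquad\delta_n=\big|\sqrt{\log n}\,x_n-L\big|+\big|\sqrt{\log n}\,x'_n-L\big|+\frac1{\log n}.
$$
Let $v$ be the $i$-th coordinate vector and $D=I-vv^T$. By~\eqref{jac} and~\eqref{Bn},
$$
B_n=(I-t_nD)(I-J)+O(t_n\delta_n).
$$
Take $e=Pv/|Pv|$ and $f=\one/\sqrt m$. Write $y=ue+w$ and $w=w'+sf$, where $w'\perp e,f$. Then
$$
(I-J)y=ue+w'-(m-1)sf,\qquad Dw'=w',\qquad\langle e,De\rangle=1/m.
$$
Consequently,
\begin{align}
\langle e,B_ny\rangle&=(1-t_n/m)u+O\big(t_n|s|+t_n\delta_n|y|\big),\label{eB}\\
\langle w,B_ny\rangle&\le(1-t_n)|w|^2-s^2+O\big(t_n|s||y|+t_n\delta_n|y|^2\big),\nonumber\\
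\langle f,B_ny\rangle&=-(m-1)s+O(t_n|y|).\label{fB}
\end{align}
If $0<|u|\le|w|\le A|u|$, then, with $C$ depending on $A$,
$$
\frac{\langle w,B_ny\rangle}{|w|^2}-\frac{\langle e,B_ny\rangle}{u}\le-t_n\Big(1-\frac1m\Big)-\frac{s^2}{|w|^2}+Ct_n\frac{|s|}{|w|}+Ct_n\delta_n.
$$
The two middle terms add up to at most $C^2t_n^2/4$, so the right side is negative for $n\ge n(A)$. By Lemma~\ref{copies}, the difference $Y_n$ of some pair in $\Gamma$ escapes. Both trajectories have the same limit $L$, so
\begin{equation}\label{small}
u_n=o\big(n(\log n)^{-1/2}\big).
\end{equation}

Let us compute the growth of $u_n$ from~\eqref{growth}. Since $\lambda_n\to1$, the sequence $g_n=|u_n|/\log n$ is admissible in Lemma~\ref{linear} with $\nu=3/4$. That lemma and~\eqref{fB} give $\langle f,Y_n\rangle=O(|u_n|/\log n)$. Then~\eqref{eB} becomes
\begin{equation}\label{rate}
\lambda_n=1-\frac{3}{2m\log n}+O\Big(\frac{\delta_n}{\log n}\Big).
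\end{equation}
Hence $|u_n|=n(\log n)^{-3/(2m)+o(1)}$. For $m\ge5$ this contradicts~\eqref{small}.

For $m=3$ we need a bound on $\delta_n$. In this case $P(y^3)=|y|^2y/2$ on $\{\sigma=0\}$, so $G(y)=y(3-|y|^2)/6$ is radial and $|L|^2=3$. By~\eqref{yn}, the direction $y_n/|y_n|$ has increments $O(h_n/\log n)$, and so it is within $O(1/\log n)$ of its limit. Also, $b_n=|y_n|^2-3$ satisfies
$$
b_{n+1}=\big(1-(1+o(1))h_n\big)b_n+O(h_n/\log n).
$$
It follows that $\hat b_n=|b_n|\sqrt{\log n}$ eventually satisfies $\hat b_{n+1}\le(1-h_n/4)\hat b_n+h_n$, and is bounded. By~\eqref{xy}, $\delta_n=O((\log n)^{-1/2})$. The error in~\eqref{rate}, divided by $n$, is now summable, so $|u_n|\asymp n(\log n)^{-1/2}$. This again contradicts~\eqref{small}, and completes the proof of Theorem~\ref{T1}.

\subsection{Proof of Theorem~\ref{T2}}

Here $\gamma>1$, and convergence is given by Lemma~\ref{conv}. If $X_i=0$, then~\eqref{equil} gives $\sigma(X)=0$, and so all coordinates of $X$ belong to $\{0,r,-r\}$. By~\eqref{nopair}, a.s.\ only one of them is zero. Thus $\P(\N)=0$ for even $m$, and for odd $m$ the limit on $\N$ has the stated form.

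From now on $m$ is odd. Fix one of the finitely many equilibria $x$ of this form, with $x_i=0$, and put $B=H'(x)$ and $Y_n=S_n-nx$. By~\eqref{jac}, $B$ acts as multiplication by $\kappa$ on the vectors $y$ with $y_i=\sigma(y)=0$. On the vectors with $y_j=a$ for all $j\ne i$ and $y_i=b$, it acts by
$$
(a,b)\mapsto\big(-\kappa((m-2)a+b),\ -\gamma(m-1)a\big).
$$
The characteristic equation of this map is~\eqref{quad}. Its left side is negative at $0$ and at $\kappa$, because $0<\kappa<\gamma$. Hence $\lambda_+>\kappa$ is a simple eigenvalue of $B$, all other eigenvalues are at most $\kappa$, and the leading eigenvector $e$ has a non-zero $i$-th coordinate. In particular, part (ii) follows from Lemma~\ref{recur}.

\medskip\noindent{\it Proof of (i).}
Let $\lambda_+>1/2$, and take any $\nu$ with $\max(\kappa,1/2)<\nu<\lambda_+$. We claim that
\begin{equation}\label{notslow}
\P\big(X=x,\ Y_n=O(n^\nu)\big)=0.
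\end{equation}
Otherwise, let $\Gamma$ be a subset of this event, of positive probability, on which $x_n\to x$ uniformly. Condition~\eqref{cone} holds for $n\ge n(A)$ because $\kappa<\lambda_+$. By Lemma~\ref{copies} and~\eqref{growth}, two trajectories in $\Gamma$ differ by $n^{\lambda_++o(1)}$, which is impossible.

On $\{X=x\}$ the sequence $Z_n=(Y_n-M_n)/n^\nu$ satisfies
$$
Z_{n+1}=Z_n+\frac{(B-\nu I)Z_n+o(|Z_n|+1)}n.
$$
Let $a_n=|\langle e,Z_n\rangle|$, let $b_n$ be the norm of the component of $Z_n$ orthogonal to $e$, and let $\delta=\min(\lambda_+-\nu,\nu-\kappa)$. Then
\begin{align*}
a_{n+1}&\ge(1+\delta/n)a_n-o(a_n+b_n+1)/n,\\
b_{n+1}&\le(1-\delta/n)b_n+o(a_n+b_n+1)/n.
\end{align*}
If $a_n<b_n+1$ for all large $n$, then the second inequality shows that $Z_n$ is bounded. By~\eqref{notslow} this has probability zero. So $a_n\ge b_n+1$ at arbitrarily large times. From a large enough such time on, $a_n-b_n$ increases, and
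$$
a_{n+1}\ge\Big(1+\frac\delta{2n}\Big)a_n,\qquad\frac{b_{n+1}}{a_{n+1}}\le\Big(1-\frac\delta n\Big)\frac{b_n}{a_n}+\frac{o(1)}n.
$$
Hence $a_n\to\infty$, $b_n=o(a_n)$, and $a_{n+1}/a_n=1+(\lambda_+-\nu+o(1))/n$. Since the $i$-th coordinate of $e$ is non-zero, $|S_n^i|=n^{\lambda_++o(1)}$.

\medskip\noindent{\it Proof of (iii).}
If $\lambda_+>1$, then $\P(\N)=0$ by (i), as $|S_n^i|\le n$.

Let $\lambda_+<1$ and $\max(\lambda_+,1/2)<\nu<1$. For large $N$, with positive probability each coordinate of $Y_N$ is at most $1$ in modulus. Given this, the Azuma--Hoeffding inequality shows that $|M_n-M_N|\le n^\nu$ for all $n\ge N$ with probability at least $1/2$. On this event put $z_n=|Y_n-M_n+M_N|$. While $x_n$ lies in a suitable fixed neighbourhood of $x$,
$$
z_{n+1}\le\Big(1+\frac{\lambda_++\nu}{2n}\Big)z_n+Cn^{\nu-1}.
$$
By induction, $z_n\le Kn^\nu$ up to and including the exit time from this neighbourhood, with $K$ independent of $N$. Thus $|x_n-x|\le(K+1)n^{\nu-1}$. For large $N$ no exit can occur, and $x_n\to x$. So $\P(\N)>0$.

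Finally, let $\gamma$ be large and $\rho=\sqrt{1-1/\gamma}\ge1-1/\gamma$. The left side of~\eqref{equil} is strictly decreasing on $(-\rho,\rho)$. So any two coordinates of $X$ in this interval are equal, and by~\eqref{nopair} there is a.s.\ at most one of them. Relabel so that $|X_j|\ge\rho$ for $j<m$. Put $s=\sum_{j<m}X_j$ and $\sigma=s+X_m$. Then $X_m=-\tanh(\gamma s)$.

Suppose that more than half of $X_1,\dots,X_{m-1}$ are positive. As $m-1$ is even, $s\ge2-m/\gamma$, and so $\sigma\ge1-m/\gamma$. Then $X_j=\tanh(\gamma(X_j-\sigma))\le\tanh m<\rho$ for all $j$, a contradiction. By symmetry, exactly half of them are positive. Therefore $|s|\le m/\gamma$ and $|\sigma|\le m/\gamma+\tanh m\le1-2\delta$, where $\delta=(1-\tanh m)/3$.

Split $X_1,\dots,X_{m-1}$ into pairs with $X_j>0>X_l$. For each pair,
$$
X_j+X_l=\tanh\big(\gamma(X_j-\sigma)\big)-\tanh\big(\gamma(\sigma-X_l)\big),
$$
and both arguments are at least $\gamma\delta$. With $\theta=4\gamma e^{-2\gamma\delta}\le1/2$ we obtain $|X_j+X_l|\le\theta(|X_j+X_l|+2|\sigma|)$, and hence $|X_j+X_l|\le4\theta|\sigma|$. Summing over the pairs,
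$$
|s|\le2m\theta|\sigma|\le2m\theta(1+\gamma)|s|.
$$
For large $\gamma$ this forces $s=0$, and so $X_m=0$. Thus $\P(\N)=1$, which completes the proof of Theorem~\ref{T2}.

\subsection{Proof of Lemma~\ref{escape}}\label{proofescape}

All probabilities are conditional on $\F_N$. The constants are chosen in the following order: $q$ and $A$, then $K_0$ and $K$, then a large integer $R$, and finally $\eps\le1$ and $N_0$.

\subsubsection{Leaving the diffusive scale}

Let $a=|u_N|+\sqrt N$. Define $\hat Y_n=\hat u_ne+\hat w_n$ by $\hat Y_N=Y_N$ and $\hat Y_{n+1}=(I+B/n)\hat Y_n+\zeta_{n+1}$. Then
$$
\hat Y_{RN}=\Pi_NY_N+\sum_{k=N+1}^{RN}\Pi_k\zeta_k,\qquad\Pi_k=\prod_{l=k}^{RN-1}\Big(I+\frac Bl\Big).
$$
For $N>\|B\|$ we have $\Pi_ke=\|\Pi_k\|e$ and $\|\Pi_k\|\asymp(RN/k)^\lambda$. Since $2\lambda>1$,
$$
\sum_{k=N+1}^{RN}\|\Pi_k\|^2\asymp R^{2\lambda}N
$$
uniformly in $R\ge2$. Apply Lemma~\ref{pz} to the martingale part of $\hat u_{RN}$, multiplied by the sign of $u_N$ (either sign if $u_N=0$). We get $q>0$ and $0<c_1\le1$ with
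$$
\P\big(|\hat u_{RN}|\ge c_1R^\lambda a\big)\ge4q.
$$
Since $w_N=0$, Chebyshev's inequality gives $C_1\ge1$ with $\P(|\hat w_{RN}|>C_1R^\lambda a)\le q$. The constants $q$, $c_1$ and $C_1$ do not depend on $R$. We set $A=8C_1/c_1$.

The error $\Delta_n=Y_n-\hat Y_n$ satisfies $\Delta_N=0$ and
$$
\Delta_{n+1}=(I+B_n/n)\Delta_n+(B_n-B)\hat Y_n/n.
$$
As $\E|\hat Y_n|\le C_Ra$ for $n\le RN$, it follows that $\E(|\Delta_{RN}|\,1_{\{\tau\ge RN\}})\le C_R'\eps a$, where $C_R$ and $C_R'$ do not depend on $N$ or $\eps$. If $\eps\le q/C_R'$, then $\P(\tau\ge RN,\ |\Delta_{RN}|>a)\le q$. We shall take $R$ with $c_1R^\lambda\ge2$. Then, with probability at least $2q$, either $\tau<RN$ or
\begin{equation}\label{start}
\frac{RN}{u_{RN}^2}\le\frac{4}{c_1^2}R^{1-2\lambda}\qquad\text{and}\qquad|w_{RN}|\le\frac A2|u_{RN}|.
\end{equation}

\subsubsection{Staying in the cone}

Let $\mathcal D_n=\{y:\ |w|\le A|u|,\ u^2\ge K_0n\}$. Suppose that $n<\tau$ and $Y_n\in\mathcal D_n$. Then
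\begin{equation}\label{jump}
\frac{|Y_{n+1}-Y_n|}{|u_n|}\le C\Big(\frac1n+\frac1{|u_n|}\Big),
\end{equation}
which is less than $1/2$ if $N_0$ is large and $K_0\ge1$. Put $\delta=(\lambda-1/2)/2$. If $\eps(1+A)\le\delta$, then $|\lambda_n-\lambda|\le\delta$, and so $1-2\lambda_n\le-2\delta$. We have
\begin{equation}\label{ratio}
\frac{u_{n+1}}{u_n}=1+\frac{\lambda_n}n+\frac{\langle e,\zeta_{n+1}\rangle}{u_n}.
\end{equation}
Therefore, for large $K_0$ and $N_0$,
\begin{equation}\label{drift1}
\E\Big(\frac{n+1}{u_{n+1}^2}-\frac n{u_n^2}\,\Big|\,\F_n\Big)=\frac1{u_n^2}\Big(1-2\lambda_n+O\Big(\frac1n+\frac n{u_n^2}\Big)\Big)\le-\frac\delta{u_n^2}.
\end{equation}

Let $\phi$ be a smooth non-decreasing function equal to $0$ on $[0,A^2/4]$ and to $1$ on $[A^2,\infty)$. Put $\psi(y)=\phi(|w|^2/u^2)$. Where $\phi'$ does not vanish, we have $|u|\le|w|\le A|u|$, and~\eqref{cone} gives
$$
\langle\nabla\psi(y),B_ny\rangle=2\phi'\Big(\frac{|w|^2}{u^2}\Big)\frac{|w|^2}{u^2}\Big(\frac{\langle w,B_ny\rangle}{|w|^2}-\frac{\langle e,B_ny\rangle}{u}\Big)\le\frac C{\log^2n}.
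$$
The second derivatives of $\psi$ are $O(u^{-2})$. By Taylor's formula and~\eqref{jump},
\begin{equation}\label{drift2}
\E\big(\psi(Y_{n+1})-\psi(Y_n)\mid\F_n\big)\le C\Big(\frac1{u_n^2}+\frac1{n\log^2n}\Big).
\end{equation}
Consider the Lyapunov function
$$
\Phi_n=\psi(Y_n)+K\Big(\frac n{u_n^2}+\sum_{k\ge n}\frac1{k\log^2k}\Big).
$$
By~\eqref{drift1} and~\eqref{drift2} there is $K\ge K_0$, independent of $R$, such that
\begin{equation}\label{super}
\E(\Phi_{n+1}-\Phi_n\mid\F_n)\le-u_n^{-2}\qquad\text{on }\{n<\tau,\ Y_n\in\mathcal D_n\}.
\end{equation}
Note that $\Phi_n\ge1$ if $Y_n\notin\mathcal D_n$. Since $2\lambda>1$, we can choose $R$ and $N_0$ so large that~\eqref{start} implies $\Phi_{RN}\le1/2$.

Let $T$ be the first $n\ge RN$ with $Y_n\notin\mathcal D_n$. Given~\eqref{start} and $\tau\ge RN$, the process $\Phi_{n\wedge T\wedge\tau}$, $n\ge RN$, is a non-negative supermartingale. It reaches level $1$ with probability at most $1/2$. Together with the previous step this gives
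$$
\P(\tau<\infty\text{ or }T=\infty)\ge q.
$$

It remains to see that $Y$ escapes a.s.\ on $\{T=\tau=\infty\}$. On this event $u_n\ne0$ and $|w_n|\le A|u_n|$ for $n\ge RN$, and $\sum u_n^{-2}<\infty$ a.s.\ by~\eqref{super}. So the martingale series $\sum\langle e,\zeta_{n+1}\rangle/u_n$ converges. By~\eqref{ratio},
$$
\log|u_{n+1}|-\log|u_n|=\frac{\lambda_n}n+\frac{\langle e,\zeta_{n+1}\rangle}{u_n}+O\Big(\frac1{n^2}+\frac1{u_n^2}\Big),
$$
and~\eqref{growth} follows. \qed

\section{Appendix}\label{appendix}

Here we prove the three auxiliary lemmas of Section~\ref{prelim} and justify the definition of $\beta_m$.

\begin{proof}[Proof of Lemma~\ref{linear}]
Subtracting $\sum_{k\le n}\zeta_k$ from $z_n$, we may assume that $\zeta_n=0$. Take $\mu<\mu'<\nu$. For large $n$ we have $|z_{n+1}|\le(1+\mu'/n)|z_n|+Cg_n/n$. Hence
$$
|z_n|\le Cn^{\mu'}+C\sum_{k<n}\Big(\frac nk\Big)^{\mu'}\frac{g_k}k\le Cn^{\mu'}+Cg_n\sum_{k<n}\Big(\frac kn\Big)^{\nu-\mu'}\frac1k.
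$$
This is $O(g_n)$, because $g_n\ge cn^\nu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{loj}]
We follow \L ojasiewicz's argument; see~\cite{Tadic} for its use in stochastic approximation. Put $a_n=|\nabla V(y_n)|+|G(y_n)|+\eps_n$. By Taylor's formula, if $C$ is large, then $E_n=V(y_n)+C\eps_n^2$ satisfies $E_n-E_{n+1}\ge ch_na_n^2$ for large $n$. So $E_n$ eventually decreases to a limit $E$.

The \L ojasiewicz inequality~\cite{Loj} states that each point $y$ has a neighbourhood on which $|V-V(y)|^\alpha\le C|\nabla V|$ for some $\alpha\in[1/2,1)$. Cover $K\cap\{V=E\}$ by finitely many such neighbourhoods. We obtain a single $\alpha\in[1/2,1)$ with $(E_n-E)^\alpha\le Ca_n$ for large $n$. By concavity,
$$
(E_n-E)^{1-\alpha}-(E_{n+1}-E)^{1-\alpha}\ge(1-\alpha)\frac{E_n-E_{n+1}}{(E_n-E)^\alpha}\ge ch_na_n.
$$
Thus $\sum h_na_n<\infty$, and $y_n$ converges. Since $\sum h_n=\infty$, the limit is a zero of $G$.
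\end{proof}

\begin{proof}[Proof of Lemma~\ref{pz}]
Normalise so that $\sum a_k^2=1$. Then $\E W=0$ and $\E W^2\ge1/C_0$, while $\E W^4\le C$ by the Azuma--Hoeffding inequality. By H\"older's inequality,
$$
2\E W^+=\E|W|\ge(\E W^2)^{3/2}(\E W^4)^{-1/2}\ge c.
$$
Now apply the Paley--Zygmund inequality to $W^+$.
\end{proof}

Finally, let $Q$ be the left side of~\eqref{betam}. The left side of~\eqref{quad} at $\lambda=1/2$ equals $(1-Q)/4$, so $\lambda_+\le1/2$ if and only if $Q\le1$. Put $t=\gamma r$. Then $\gamma=t\coth t$ increases from $1$ to $\infty$ as $t$ runs over $(0,\infty)$, and
$$
Q=2\cdot\frac{t^3\cosh t}{\sinh^3t}\cdot\Big(\frac{2(m-1)}\gamma-\frac{m-2}{\gamma^2}\Big).
$$
The last factor is positive and decreasing for $\gamma\ge1$. The middle factor has logarithmic derivative $3/t+\tanh t-3\coth t$. This is negative if and only if $3\sinh s<s(2+\cosh s)$ for $s=2t$, which follows by comparing power series. So $Q$ decreases strictly from $2m$ to $0$ as $\beta$ runs over $(2,\infty)$, and takes the value $1$ exactly once.

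\begin{thebibliography}{99}

\bibitem{Freedman} Freedman, D.A. (1965). Bernard Friedman's urn. {\it Ann.\ Math.\ Statist.}~{\bf 36}, pp.~956--970.

\bibitem{Loj} \L ojasiewicz, S. (1965). Ensembles semi-analytiques. Lecture notes, IH\'ES, Bures-sur-Yvette.

\bibitem{MV} Menshikov, M. and Volkov, S. (2008). Urn-related random walk with drift $\rho x^\alpha/t^\beta$. {\it Electron.\ J.\ Probab.}~{\bf 13}, pp.~944--960.

\bibitem{Ngoc} Ngoc, N.P.N. (2026). Recurrence, transience, and the rate of escape for elephant random walks with two memory channels. arXiv:2609.06641.

\bibitem{Pemantle} Pemantle, R. (1990). Nonconvergence to unstable points in urn models and stochastic approximations. {\it Ann.\ Probab.}~{\bf 18}, pp.~698--712.

\bibitem{PCR} Prado, F.P.A., Coletti, C.F. and Rosales, R.A. (2023). Two repelling random walks on $\Z$. {\it Stochastic Process.\ Appl.}~{\bf 160}. arXiv:2005.00666.

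\bibitem{Qin} Qin, S. (2025). Recurrence and transience of multidimensional elephant random walks. {\it Ann.\ Probab.}~{\bf 53}.

\bibitem{RPP} Rosales, R.A., Prado, F.P.A. and Pires, B. (2022). Vertex reinforced random walks with exponential interaction on complete graphs. {\it Stochastic Process.\ Appl.}~{\bf 148}. arXiv:2012.14598.

\bibitem{SV} Shcherbakov, V. and Volkov, S. (2019). Boundary effect in competition processes. {\it J.\ Appl.\ Probab.}~{\bf 56}, pp.~750--768.

\bibitem{Tadic} Tadi\'c, V.B. (2015). Convergence and convergence rate of stochastic gradient search in the case of multiple and non-isolated extrema. {\it Stochastic Process.\ Appl.}~{\bf 125}, pp.~1715--1755.

\bibitem{Zhang} Zhang, L.-X. (2016). Central limit theorems of a recursive stochastic algorithm with applications to adaptive designs. {\it Ann.\ Appl.\ Probab.}~{\bf 26}, pp.~3630--3658.

\end{thebibliography}
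\end{document}
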